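\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amstext,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\att}{\operatorname{att}}
\newcommand{\sad}{\operatorname{sad}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\clo}{\operatorname{clo}}
\newcommand{\rne}{\operatorname{rne}}

\begin{document}

\title[Generic endomorphisms of Oka-Stein manifolds]{A short proof of the Arosio-L\'arusson theorem \\ on generic endomorphisms \\ of Oka-Stein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Arosio and L\'arusson described the periodic points, Fatou set, Julia set, and non-wandering set of a generic endomorphism of an Oka-Stein manifold. We give a short, self-contained proof of their theorem. Hyperbolicity of all periodic points is obtained without transversality theory, from the fact that the isolated points of an analytic set do not accumulate. The closing lemma, whose proof used limit retractions and compact Lie groups, is replaced by a Cauchy estimate for one explicit perturbation. The two assertions of the theorem that were stated for homogeneous manifolds are proved without that hypothesis.
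\end{abstract}

\maketitle

\section{Introduction and main theorem}
\label{sec:intro}

\noindent
In \cite{AL2022}, Arosio and L\'arusson gave a detailed picture of the dynamics of a generic holomorphic self-map of a manifold that is both Oka and Stein, such as $\C^n$ or a connected linear algebraic group. Their work builds on that of Forn\ae ss and Sibony on affine space \cite{FS1997, FS1998}. The purpose of this paper is to derive the whole picture by elementary arguments from a single perturbation lemma.

We first fix the terminology, which follows \cite{AL2022}. Manifolds are connected and of positive dimension, and orbits are forward orbits. The holomorphic self-maps of $X$ form a Polish space $\End X$ in the compact-open topology, and a property is generic if it holds on a residual subset. Let $f\in\End X$.
\begin{itemize}
\item A point $p$ with $f^m(p)=p$ is hyperbolic if no eigenvalue of $D_pf^m$ lies on the unit circle. Its index is then the number of eigenvalues inside the circle, counted with multiplicity. The sets $\att(f)$, $\rep(f)$, and $\sad(f)$ of attracting, repelling, and saddle points consist of the hyperbolic periodic points of index $\dim X$, of index $0$, and of the remaining indices, respectively.
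\item The Fatou set $F_f$ is the largest open set on which the iterates of $f$ form a normal family, divergence to infinity being allowed. The Julia set is $J_f=X\setminus F_f$.
\item The robustly non-expelling set $\rne(f)$ consists of the points $p$ for which some compact set contains $g^n(q)$ for all $n\geq 0$ and all $(q,g)$ near $(p,f)$. It is open, and $f^{-1}(\rne(f))\subset\rne(f)$.
\item The non-wandering set $\Omega_f$ consists of the points each of whose neighbourhoods $U$ meets $f^n(U)$ for some $n\geq 1$.
\item The closed set $\clo(f)$ consists of the points each of whose neighbourhoods contains periodic points of endomorphisms arbitrarily close to $f$.
\item A point is escaping for $f$ if its orbit tends to infinity.
\item $f$ is chaotic on an invariant set if the set contains a dense orbit and a dense subset of periodic points.
\end{itemize}

The proof in \cite{AL2022} has two substantial ingredients. The first is half of a Kupka-Smale theorem, proved by induction on the period using dominating sprays, the holomorphic Thom transversality theorem, and parametric transversality. The same scheme was later used for automorphisms in \cite{AL2023}; for automorphisms of $\C^n$ the result is due to Buzzard \cite{Buzzard1998}. The second is the closing lemma of \cite{AL2020}, which extends that of \cite{FS1997}. Its hard step is to show that a non-wandering point in $\rne(f)$ is periodic. This is done by constructing a limit retraction onto a submanifold, a compact abelian Lie group acting on it, a holomorphically convex totally real orbit, and an invariant vector field, which is then approximated by global ones. The proof in \cite{AL2022} also invokes a result on Fatou components from \cite{FS1998} and a theorem of Effros on Polish group actions.

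We use none of these results. The theorem to be proved is \cite[Theorem 1]{AL2022}, except that the last assertions of (b) and (c) are made there only for homogeneous $X$.

\begin{theorem} \label{t:main}
Let $X$ be an Oka-Stein manifold. The following hold for a generic $f\in\End X$.
\begin{enumerate}
\item[(a)] All periodic points of $f$ are hyperbolic.
\item[(b)] $F_f=\rne(f)$ and $f^{-1}(F_f)=F_f$. Each component of $F_f$ is Runge, and in particular Stein. A point lies in $F_f$ if and only if its orbit is relatively compact for all endomorphisms in some neighbourhood of $f$.
\item[(c)] $f^{-1}(J_f)=J_f$, and $J_f$ is perfect, noncompact, and nowhere dense, so neither $J_f$ nor $F_f$ is empty. The set of points with relatively compact orbit has boundary $J_f$. Furthermore,
\[ J_f=\overline{\rep(f)}=\overline{\att(f)}\setminus\att(f), \]
and $J_f=\overline{\sad(f)}$ if $\dim X\geq 2$. A point lies in $J_f$ if and only if it is escaping for endomorphisms arbitrarily close to $f$.
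\item[(d)] $\clo(f)=\Omega_f=\overline{\att(f)}=J_f\cup\att(f)$.
\item[(e)] $f$ is chaotic on $J_f$. For each open set $U$ meeting $J_f$, the union $\bigcup_{n\geq 0}f^n(U)$ is dense in $X$. The boundary of the basin of any attracting cycle is $J_f$.
\item[(f)] $F_{f^m}=F_f$ and $J_{f^m}=J_f$ for all $m\geq 1$.
\end{enumerate}
\end{theorem}

\begin{remark}
(a) The simplification comes mainly from two arguments that we have not found in the literature. In Proposition \ref{p:hyperbolic}, the Baire argument behind the general density theorem is applied to one period at a time. It shows that hyperbolic points are dense in the analytic set $\{f^m=\mathrm{id}\}$, and this already forces all its points to be hyperbolic. In Proposition \ref{p:recurrent}, we perturb $f$ in the direction $f^{m+1}-f$, where $m$ is a close return time. This direction is globally defined and almost invariant, so there is no need to construct or approximate an invariant vector field.

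(b) The other ideas come from earlier work. Discarding the boundaries of countably many open sets is the device of \cite{FS1997, AL2020, AL2022}, in the tradition of Pugh \cite{Pugh1967}. Making a cycle hyperbolic by adjusting 1-jets is as in \cite[Lemma 1]{AL2020}. Proposition \ref{p:cycles} combines the constructions in \cite[Theorem 3 and Propositions 10 and 12]{AL2022}, and Lemma \ref{l:escape}(a) is a one-step form of \cite[Proposition 13]{AL2022}. Lemma \ref{l:escape}(b) replaces the conjugation by automorphisms in \cite{AL2020} with a local conjugation. The use of hulls for the Runge property and for invariance follows \cite[Proposition 2.5]{FS1998} and \cite{AL2020}. Playing linear growth against a Cauchy estimate in the parameter is due to Forn\ae ss and Sibony; see \cite[Lemma 2]{AL2020}. The first step in the proof of Proposition \ref{p:recurrent} is the usual argument for Weil's lemma on cyclic subgroups of locally compact groups.

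(c) We use the following standard theorems about an Oka-Stein manifold $X$; see \cite[Chapters 2, 3, and 5]{Forstneric2017}.
\begin{itemize}
\item $X$ embeds as a closed submanifold of some $\C^N$, and is then a holomorphic retract of an open neighbourhood (Docquier-Grauert).
\item A function holomorphic near a holomorphically convex compact set $K\subset X$ is a uniform limit on $K$ of holomorphic functions on $X$ (Oka-Weil). Hence an open subset of $X$ is Runge and Stein if it contains the $\mathscr O(X)$-hull $\widehat L$ of each of its compact subsets $L$.
\item Let $K\subset X$ be compact and holomorphically convex and $A\subset X$ be closed and discrete. A continuous map $X\to X$ that is holomorphic near $K\cup A$ is a uniform limit on $K$ of endomorphisms that share its 1-jets on $A$ (the Oka property with approximation and jet interpolation).
\end{itemize}
We also use the local finiteness of the family of irreducible components of an analytic set \cite[\S 5]{Chirka1989}. The only facts from dynamics that we assume are that hyperbolic cycles persist, with their index, under perturbation, and that the basin of an attracting cycle is an open, completely invariant subset of the Fatou set.
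\end{remark}

The proof occupies Section \ref{sec:proof}. We define one residual set and prove part (a), then construct cycles, then study $\rne(f)$ for an arbitrary endomorphism $f$, and finally read off parts (b)--(f).

\section{Proof of the main theorem}
\label{sec:proof}

\noindent
Regard $X$ as a closed submanifold of $\C^N$ and let $\pi$ be a holomorphic retraction of a neighbourhood of $X$ onto $X$. The sets
\[ X_r=\{x\in X:\lvert x\rvert\leq r\} \]
are compact and holomorphically convex, and none of them is all of $X$. On $\rne(f)$ the iterates of $f$ are locally uniformly bounded, so they are equicontinuous there and $\rne(f)\subset F_f$.

The Oka property enters only through the following lemma.

\begin{lemma} \label{l:perturb}
Let $W$ be a neighbourhood of $f\in\End X$. For every sufficiently large $r$, there is $\epsilon>0$ with the following property. Let $\phi$ be a holomorphic map from a neighbourhood of $X_r$ to $X$ with $\lvert\phi-f\rvert<\epsilon$ on $X_r$, and let $A\subset X$ be closed and discrete. Then there is $g\in W$ with the same 1-jets as $\phi$ on $A\cap X_r$ and with arbitrarily prescribed 1-jets on $A\setminus X_r$.
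\end{lemma}

\begin{proof}
If $r$ is large and $\epsilon$ is small, then $W$ contains every endomorphism $g$ with $\lvert g-f\rvert<\epsilon$ on $X_r$, and $\pi$ is defined on the $\epsilon$-neighbourhood of $f(X_r)$. For a cutoff function $\chi:X\to[0,1]$, equal to $1$ near $X_r$ and supported close to $X_r$, the map $\pi\circ(f+\chi(\phi-f))$ is a continuous self-map of $X$ that equals $\phi$ near $X_r$. Since $X$ is connected, we can modify this map on small disjoint balls about the points of $A\setminus X_r$ so that it becomes holomorphic near these points, with the prescribed jets. Now apply the Oka property.
\end{proof}

Once $W$, $r$, and $\epsilon$ have been chosen, we call the maps $\phi$ in the lemma \emph{admissible}. For example, if $v:X\to\C^N$ is holomorphic, then
\begin{equation} \label{e:family}
f_t=\pi\circ(f+tv)
\end{equation}
is admissible for all sufficiently small $t\in\C$.

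Let $\mathscr U$ consist of a countable basis of nonempty open subsets of $X$, together with the sets $X\setminus X_r$, $r\in\mathbb N$. For $U,V\in\mathscr U$, $m\geq 1$, and $0\leq k\leq\dim X$, define the following open subsets of $\End X$:
\begin{align*}
H_m(U)&=\{g: g^m \text{ has a hyperbolic fixed point in } U\},\\
T(U,V)&=\{g: g^n(U)\cap V\neq\varnothing \text{ for some } n\geq 1\},\\
C_k(U,V)&=\{g: \text{a hyperbolic $g$-cycle of index $k$ meets $U$ and $V$}\}.
\end{align*}
An endomorphism is non-degenerate if its derivative is invertible somewhere. Such endomorphisms form an open set, which is dense by Lemma \ref{l:perturb}: prescribe an invertible derivative at a point outside $X_r$.

Let $\mathscr G$ be the set of non-degenerate endomorphisms that lie on the boundary of none of the countably many sets $H_m(U)$, $T(U,V)$, $C_k(U,V)$. The boundary of an open set is nowhere dense, so $\mathscr G$ is residual. If $f\in\mathscr G$ and $S$ is one of these sets, then
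\begin{equation} \label{e:transfer}
f\in\overline S \quad\Longrightarrow\quad f\in S. \tag{$*$}
\end{equation}
We will prove Theorem \ref{t:main} for every $f\in\mathscr G$, beginning with part (a).

\begin{proposition} \label{p:hyperbolic}
If $f\in\mathscr G$, then each periodic point of $f$ is hyperbolic.
\end{proposition}

\begin{proof}
Let $p$ have minimal period $m$. Take a polynomial $b$ with $b(p)=1$ that vanishes, together with its derivative, at the other points of the cycle. Put $v=b\cdot(f-f(p))$ in \eqref{e:family}. Along the cycle, $f_t$ has the same 1-jets as $f$, except that $D_pf_t=(1+t)D_pf$. Thus $D_pf_t^m=(1+t)D_pf^m$, which has no eigenvalue on the unit circle when $t>0$ is small. By Lemma \ref{l:perturb}, with $X_r$ containing the cycle, every neighbourhood of $f$ contains an endomorphism $g$ such that $p$ is a hyperbolic fixed point of $g^m$.

By \eqref{e:transfer}, $f\in H_m(U)$ whenever $p\in U\in\mathscr U$. So $p$ lies in the closure of the set of hyperbolic fixed points of $f^m$. These are isolated points, and hence irreducible components, of the analytic set $\{x\in X:f^m(x)=x\}$. Only finitely many of them lie in any compact set, so $p$ is one of them.
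\end{proof}

Call $U\in\mathscr U$ \emph{expelling} for $f$ if $\bigcup_{n\geq 0}f^n(U)$ is unbounded. The sets $X\setminus X_r$ are trivially expelling.

\begin{proposition} \label{p:cycles}
Let $f\in\mathscr G$ and $U,V\in\mathscr U$.
\begin{enumerate}
\item[(a)] If $U\not\subset\rne(f)$, then $U$ is expelling.
\item[(b)] If $U$ is expelling, then $f\in T(U,V)$.
\item[(c)] If $U$ and $V$ are expelling, then $f\in C_k(U,V)$ for all $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We may assume that $U$ is bounded. For each integer $r$ with $U\subset X_r$, the definition of $\rne(f)$ shows that $f$ is in the closure of $T(U,X\setminus X_r)$. By \eqref{e:transfer}, $f\in T(U,X\setminus X_r)$.

(b) and (c). Let $W$ be a neighbourhood of $f$ and take $r$ as in Lemma \ref{l:perturb}. By \eqref{e:transfer}, it is enough to find an element of $W$ in the set in question.

Let $Z$ be the critical set of $f$. As $f$ is non-degenerate, $Z$ is a proper analytic subset, and preimages of proper analytic subsets are proper. By Baire's theorem, the points whose orbits avoid $Z$ and a given finite set are dense. The points of $U$ whose orbits leave $X_r$ form a nonempty open set. Hence there is an orbit $x_0,x_1,\ldots$, starting in $U$, that avoids $Z$ and leaves $X_r$, say for the first time at $x_a$, $a\geq 0$. Lemma \ref{l:perturb}, with $\phi=f$, gives $g\in W$ that agrees with $f$ at $x_0,\ldots,x_{a-1}$ and maps $x_a$ into $V$. This proves (b).

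For (c), choose likewise an orbit $y_0,y_1,\ldots$, starting in $V$, that avoids $Z\cup\{x_a\}$ and first leaves $X_r$ at $y_b$. The points $x_0,\ldots,x_a,y_0,\ldots,y_b$ are distinct, since no two of them leave $X_r$ at the same time and place. Take $g\in W$ with the 1-jets of $f$ at those of them that lie in $X_r$, and with $g(x_a)=y_0$ and $g(y_b)=x_0$. The points then form a $g$-cycle, and
\[ D_{x_0}g^{a+b+2}=D_{y_b}g\circ D_{y_0}f^b\circ D_{x_a}g\circ D_{x_0}f^a. \]
The derivatives of $f^a$ and $f^b$ here are invertible, and we are free to prescribe $D_{x_a}g$ and $D_{y_b}g$. So the product can be any linear map we like, and the cycle can be made hyperbolic of index $k$.
\end{proof}

In the next three results, $f$ is an arbitrary endomorphism of $X$.

\begin{lemma} \label{l:escape}
Suppose that $p\in X$ is not escaping for any element of a neighbourhood $W$ of $f$. Choose $r$ and $\epsilon$ as in Lemma \ref{l:perturb}. Then:
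\begin{enumerate}
\item[(a)] $\phi^n(p)\in X_r$ for all admissible $\phi$ and all $n\geq 0$.
\item[(b)] $p\in\rne(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that the $\phi$-orbit of $p$ leaves $X_r$, first at $y_0$. Choose distinct points $y_0,y_1,y_2,\ldots$ outside $X_r$ tending to infinity. By Lemma \ref{l:perturb}, some $g\in W$ agrees with $\phi$ on the part of the orbit preceding $y_0$ and maps $y_j$ to $y_{j+1}$ for every $j$. Then $p$ is escaping for $g$, a contradiction.

(b) For $q\in X$ near $p$, set $\tau_q(x)=\pi(x+q-p)$. Then $\tau_q(p)=q$, and on any given compact subset of $X$, $\tau_q$ is defined for $q$ near $p$ and tends to the identity as $q\to p$. By the inverse function theorem, for $q$ near $p$, $\tau_q$ has a holomorphic right inverse $\sigma_q$ on a fixed neighbourhood of $f(X_r)$, and $\sigma_q$ also tends to the identity. So for all $(q,g)$ near $(p,f)$, the map $\phi=\sigma_q\circ g\circ\tau_q$ is admissible and $\tau_q(X_r)\subset X_{r+1}$. Since $g\circ\tau_q=\tau_q\circ\phi$ on $X_r$, part (a) gives
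\[ g^n(q)=\tau_q(\phi^n(p))\in X_{r+1} \qquad\text{for all } n\geq 0. \qedhere \]
\end{proof}

\begin{proposition} \label{p:Runge}
If $L\subset\rne(f)$ is compact, then $\widehat L\subset\rne(f)$. The components of $\rne(f)$ are Runge and Stein.
\end{proposition}

\begin{proof}
By compactness, there is $r$ such that $g^n(L)\subset X_r$ for all $n\geq 0$ and all $g$ near $f$. Composing $g^n$ with linear functionals, we see that $g^n(\widehat L)\subset X_r$ too. By Lemma \ref{l:escape}(b), $\widehat L\subset\rne(f)$.

Suppose that $L$ lies in a component $U$ of $\rne(f)$. The function that is $0$ on $U$ and $1$ on the other components is holomorphic near $\widehat L$. By the Oka-Weil theorem, its modulus has the same maximum on $\widehat L$ as on $L$. Thus $\widehat L\subset U$.
\end{proof}

\begin{proposition} \label{p:recurrent}
Every point $p\in\Omega_f\cap\rne(f)$ is periodic.
\end{proposition}

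\begin{proof}
Suppose that $p$ is not periodic. Write $x_n=f^n(p)$ and let $\Lambda$ be the closure of this orbit, a compact set. There are $q_j\to p$ and $n_j\geq 1$ with $f^{n_j}(q_j)\to p$. By equicontinuity at $p$, we have $x_{n_j}\to p$, and therefore $n_j\to\infty$.

We first show that $\Lambda\subset\rne(f)$. Let $B\subset\rne(f)$ be a compact neighbourhood of $p$. A point $q\in\Lambda\cap B$ is a limit of points $x_k$, whose orbits accumulate at $p$. By equicontinuity at $q$, the orbit of $q$ enters the interior of $B$ at some positive time. Since $\Lambda\cap B$ is compact, these times can be bounded by a constant $M$. So the orbit of $p$ visits $B$ with gaps at most $M$, and $\Lambda$ lies in the closed subset $\bigcup_{i=0}^M f^{-i}(B)$ of $\rne(f)$.

Consequently, the maps $f^i\circ\pi$, $i\geq 0$, are uniformly bounded on a neighbourhood of $\Lambda$ in $\C^N$. By Cauchy's estimates and Taylor's formula, there is $C>0$ such that
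\begin{equation} \label{e:Taylor}
\lvert f^i(y)-f^i(x)-D_x(f^i\circ\pi)(y-x)\rvert\leq C\lvert y-x\rvert^2
\end{equation}
for all $x,y\in\Lambda$ and $i\geq 0$.

Now fix $m\geq 1$, let $\delta_m=\sup_{k\geq 0}\lvert x_{k+m}-x_k\rvert>0$, and put
\[ v=f^{m+1}-f \]
in \eqref{e:family}. By Lemma \ref{l:escape}(a), the maps $t\mapsto f_t^n(p)$, $n\geq 1$, are holomorphic and uniformly bounded on a fixed disc about $0$. Their derivatives $u_n$ at $0$ therefore form a bounded sequence. Since $v(x_{k-1})=x_{k+m}-x_k$, the chain rule gives
\[ u_n=\sum_{k=1}^n D_{x_k}(f^{n-k}\circ\pi)(x_{k+m}-x_k). \]
By \eqref{e:Taylor}, each of the $n$ terms is within $C\delta_m^2$ of $x_{n+m}-x_n$. Dividing by $n$, we obtain
\[ \lvert x_{n+m}-x_n\rvert\leq \frac{\lvert u_n\rvert}{n}+C\delta_m^2. \]
Take $n=n_j+k$ and let $j\to\infty$. This yields $\lvert x_{k+m}-x_k\rvert\leq C\delta_m^2$ for every $k\geq 0$. Hence $\delta_m\leq C\delta_m^2$, that is, $\delta_m\geq 1/C$ for all $m$. But equicontinuity at $p$ shows that
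\[ \delta_{n_j}=\sup_{k\geq 0}\,\lvert f^k(x_{n_j})-f^k(p)\rvert\to 0, \]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $f\in\mathscr G$. Part (a) is Proposition \ref{p:hyperbolic}.

\smallskip\noindent
{\it The Fatou and Julia sets.} By Proposition \ref{p:cycles}(a) and (c), each point outside $\rne(f)$ is in the closure of the set of hyperbolic periodic points of any given index. A repelling or saddle point lies in $J_{f^m}$ for every $m\geq 1$, because it is fixed by a sequence of iterates of $f^m$ whose derivatives there tend to infinity in norm. Therefore
\[ X\setminus\rne(f)\subset\overline{\rep(f)}\subset J_{f^m}\subset J_f\subset X\setminus\rne(f), \]
and the same holds with $\sad(f)$ in place of $\rep(f)$ if $\dim X\geq 2$. This proves (f), the equality $F_f=\rne(f)$, and the descriptions of $J_f$ by repelling and saddle points. The last assertions of (b) and (c) now follow from Lemma \ref{l:escape}(b), and the Runge property from Proposition \ref{p:Runge}. We also have $J_f\subset\overline{\att(f)}$. As $\att(f)\subset F_f$, the Julia set is nowhere dense.

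\smallskip\noindent
{\it Invariance.} We know that $f^{-1}(F_f)\subset F_f$. Conversely, let $p\in F_f$. In coordinates centred at $p$, take a complex line through $p$ that is not contained in the critical set $Z$. In this line, choose a closed disc $D\subset F_f$ centred at $p$ with $\partial D\cap Z=\varnothing$. Near each point of $\partial D$, the map $f$ is open and its iterates are uniformly bounded, so $f(\partial D)\subset F_f$ by Montel's theorem. By the maximum principle, $f(p)$ lies in the hull of $f(\partial D)$, which is contained in $F_f$ by Proposition \ref{p:Runge}. Hence $F_f$ and $J_f$ are completely invariant, and (b) is proved.

\smallskip\noindent
{\it The non-wandering set.} If $p\in\clo(f)$ and $p\in U\in\mathscr U$, then $f$ is in the closure of $T(U,U)$, so $f\in T(U,U)$ by \eqref{e:transfer}. Thus $\clo(f)\subset\Omega_f$. A point of $\Omega_f\cap F_f$ is periodic by Proposition \ref{p:recurrent} and hyperbolic by (a). Being in $F_f$, it is attracting. So
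\[ \overline{\att(f)}\subset\clo(f)\subset\Omega_f\subset J_f\cup\att(f)\subset\overline{\att(f)}. \]
This proves (d), and shows that $J_f=\overline{\att(f)}\setminus\att(f)$.

\smallskip\noindent
{\it Chaos.} By Proposition \ref{p:cycles}(c), $f$ has a repelling cycle meeting $X\setminus X_r$ for every $r$, so $J_f$ is not compact. If $U\in\mathscr U$ meets $J_f$, then $f$ has a repelling cycle meeting both $U$ and $X\setminus X_r$ for every $r$. Infinitely many of these cycles are distinct, so $U\cap J_f$ is infinite and $J_f$ is perfect.

If $U,V\in\mathscr U$ both meet $J_f$, then a repelling cycle passes through $U\cap J_f$ and $V\cap J_f$. Hence periodic points are dense in $J_f$, and for each such $V$, the set $J_f\cap\bigcup_{n\geq 0}f^{-n}(V)$ is open and dense in $J_f$. By Baire's theorem, a dense set of points of $J_f$ have orbits dense in $J_f$. In particular, $f$ is chaotic on $J_f$. Dense orbits in $J_f$ are unbounded and cycles are bounded, so both kinds of orbit start arbitrarily near any point of $J_f$. All orbits in the open set $F_f$ are bounded. So $J_f$ is the boundary of the set of points with relatively compact orbit, and (c) is proved.

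\smallskip\noindent
{\it Basins.} If $U$ is an open set meeting $J_f$, then $\bigcup_{n\geq 0}f^n(U)$ is dense in $X$ by Proposition \ref{p:cycles}(a) and (b). Let $B$ be the basin of an attracting cycle. Some $f^n(U)$ meets $B$, so $U$ meets $B$. Thus $J_f\subset\overline B\setminus B=\partial B$. Conversely, let $x\in\overline B\cap F_f$. By equicontinuity at $x$, the orbit of $x$ comes arbitrarily close to the cycle, so $x\in B$. Hence $\partial B\subset J_f$, and (e) is proved.
\end{proof}

\end{document}
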